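\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Optimal bounds for the universality of Hom complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{k,X}$ be the looped 1-skeleton of the $k$th barycentric subdivision of a finite simplicial complex $X$. Dochtermann proved that $\Hom(T,G_{k,X})\simeq X$ for every connected nontrivial graph $T$ of diameter at most $d$, once $k$ is large in terms of $d$, and asked for the best value of $k$. It is shown that the exact condition is $d<3\cdot 2^{k-1}$. It is also shown that $G_{k,X}$ can be replaced by a graph with $O(d^{\dim X})$ vertices. When $X$ has homology in its top dimension this exponent is optimal, even among graphs that are allowed to depend on $T$.
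\end{abstract}

\maketitle

\section{Introduction}

The homomorphisms from a graph $T$ to a graph $G$ are the vertices of a space $\Hom(T,G)$. These spaces go back to the work of Lov\'asz on Kneser graphs \cite{Lov}, and their general theory was developed by Babson and Kozlov \cite{BK}. Csorba \cite{Cs} proved that the complexes $\Hom(K_2,G)$ realize all finite free $\mathbb{Z}_2$-homotopy types. In \cite{Doc} Dochtermann proved that, if loops are allowed, then any \emph{test graph} $T$ (a connected graph with at least one edge) realizes every finite complex $X$. He takes $G_{k,X}$ to be the 1-skeleton of the iterated barycentric subdivision $\bd^k(X)$, with all vertices looped, and shows that
\[
\Hom(T,G_{k,X})\simeq X \qquad\text{if } k\ge 2 \text{ and } \diam(T)\le 2^{k-1}-1.
\]

Dochtermann asked whether this value of $k$ is best possible, and conjectured that $k=1$ suffices in diameter one. The conjecture was proved by Dochtermann and Schultz \cite{DS}, and again by Singh \cite{Sin}. Equivariant versions of universality appear in \cite{DS} and in work of Matsushita \cite{Mat}, the latter under the hypothesis $\diam(T)<2^{k-2}$.

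Our main theorem gives the exact range for every $k$, and shows how the range grows when $X$ has no short holes. For $g\ge4$, a simplicial complex is called \emph{$g$-large} \cite{JS} if it is flag and has no induced cycle of length $\ell$ with $4\le\ell<g$. We regard every complex as $3$-large.

\begin{thm}\label{main}
Let $T$ be a test graph, $X$ a finite simplicial complex, and $k\ge1$. If $\diam(T)<3\cdot2^{k-1}$, then
\[
\Hom(T,G_{k,X})\simeq X.
\]
More generally, if $X$ is $g$-large then it is enough that $\diam(T)<g\cdot 2^{k-1}$. For all $g\ge3$ and $k\ge1$, the conclusion fails for some $g$-large $X$ and some loopless $T$ of diameter $g\cdot2^{k-1}$.
\end{thm}

For example, one subdivision is enough for all graphs of diameter two, where \cite{Doc} uses three.

Even with the best $k$, the graph $G_{k,X}$ is large. If $X$ has dimension $n$ and $T$ has diameter $d$, its number of vertices has order $d^{\log_2 (n+1)!}$. One would like to know the smallest size that \emph{any} construction can achieve. Let $N_X(d)$ be the least $N$ such that, for each test graph $T$ of diameter at most $d$, some graph $G$ with at most $N$ vertices has $\Hom(T,G)\simeq X$.

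There is also a uniform version of this number. Call a reflexive graph $G$ a \emph{$d$-model} of $X$ if its clique complex $\Delta(G)$ is homotopy equivalent to $X$, and the inclusion of the constant maps $\Delta(G)\to\Hom(T,G)$ is a homotopy equivalence for all test graphs of diameter at most $d$. Let $N^*_X(d)$ be the least number of vertices of a $d$-model, so that $N_X(d)\le N^*_X(d)$. Recall that $X$ is \emph{dominated} by $Y$ if the identity of $X$ factors through $Y$ up to homotopy.

\begin{thm}\label{size}
Let $X$ be a finite simplicial complex, and let $d\ge2$ and $n\ge1$.
\begin{enumerate}
\item[(a)] $X$ has a $d$-model with $\sum_{\sigma\in X}\big((d+1)^{|\sigma|}-d^{|\sigma|}\big)=O(d^{\dim X})$ vertices.
\item[(b)] Suppose $H_n(X;\F)\ne0$ for some field $\F$. Then there is a loopless test graph $T$ of diameter at most $d$ such that every graph $G$ with $\Hom(T,G)\simeq X$ has at least $(d/6)^n/n!$ vertices.
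\item[(c)] Suppose $X$ is not dominated by a finite complex of dimension less than $n$. Then every $d$-model of $X$ has at least $(d/4)^n/n!$ vertices.
\end{enumerate}
\end{thm}

\begin{cor}\label{exponent}
Let $n$ be the least dimension of a finite complex homotopy equivalent to $X$. If $X$ is simply connected or is a closed manifold, then $N_X(d)=\Theta(d^n)$. For arbitrary $X$ we have $N_X^*(d)=\Theta(d^n)$, except possibly when $n=3$ and $X$ is dominated by a finite $2$-complex.
\end{cor}

The excluded complexes are counterexamples to Wall's D(2) problem, which have recently been shown to exist \cite{OAI,BBMN}. For them we only prove that the order of $N_X^*(d)$ lies between $d^2$ and $d^3$.

As in \cite{Doc}, the upper bounds come from covering $G$ by dismantlable subgraphs. The new step is to follow, through one subdivision at a time, the poset of members of the cover that contain a given set of small diameter. A nerve lemma shows that this poset stays contractible while the allowed diameter doubles. The lower bounds follow the pattern of systolic geometry \cite{Gro}. An argument of Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK}, based on work of Guth and of Papasoglu \cite{Pap}, cuts a graph with few vertices into small pieces arranged along a complex of low dimension. We then use neighborhoods of these pieces as test graphs.

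Section 2 fixes notation and collects the tools we need. We prove Theorem \ref{main} in section 3, and Theorem \ref{size} and its corollary in section 4. Section 5 lists what remains open.

\section{Main objects of study}

All graphs, posets and simplicial complexes are finite. Faces are nonempty, and so is the complex $X$. Graphs are undirected and may have loops, and we write $v\sim w$ for adjacency and $N(v)=\{w:w\sim v\}$. A graph is \emph{reflexive} if every vertex is looped, and $\one$ is the reflexive graph with one vertex. For $A\subseteq V(G)$ we write $G[A]$ for the induced subgraph. The \emph{diameter of $A$} always means the diameter of $G[A]$, so that paths must stay inside $A$.

For a reflexive graph $G$, the faces of the \emph{clique complex} $\Delta(G)$ are the nonempty cliques of $G$. We let $G'$ be the reflexive graph whose vertices are these cliques, two being adjacent if one contains the other. In the same way, $G_{1,X}$ is the reflexive comparability graph of the faces of $X$. Barycentric subdivisions are flag, and hence
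\[
\Delta(G_{k,X})=\bd^k(X),\qquad G_{k+1,X}=(G_{k,X})'\qquad(k\ge1).
\]

\begin{defn}
The poset $\Hom(T,G)$ consists of the functions $\eta$ that assign to each $t\in V(T)$ a nonempty set $\eta(t)\subseteq V(G)$, in such a way that every vertex of $\eta(t)$ is adjacent to every vertex of $\eta(t')$ whenever $t\sim t'$. It is ordered by pointwise inclusion. We put $\im\eta=\bigcup_t\eta(t)$.
\end{defn}

Topological statements about a poset refer to its order complex. For reflexive $G$, the poset $\Hom(\one,G)$ is the face poset of $\Delta(G)$. The map $T\to\one$ induces the inclusion of the constant functions
\[
c_T:\Hom(\one,G)\to\Hom(T,G).
\]

We use the following standard facts, for which see \cite{Bjo}. Pointwise comparable order preserving maps are homotopic. In particular, an order preserving retraction $\rho$ with $\rho\le\id$ or $\rho\ge\id$ is a homotopy equivalence; we call such a map a \emph{closure}. By Quillen's fiber lemma, a poset map is a homotopy equivalence if the preimages of all principal lower sets, or of all principal upper sets, are contractible. By the nerve lemma, a union of subcomplexes $K_1,\dots,K_s$ with $s\ge1$ is contractible if every intersection of one or more of them is contractible (and so nonempty). We also need the well known relative form of the fiber lemma.

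\begin{lemma}\label{gluing}
Let $f:A\to A'$ and $\pi:A'\to P$ be poset maps. Suppose that for each $p\in P$ the restriction $(\pi f)^{-1}(P_{\le p})\to\pi^{-1}(P_{\le p})$ of $f$ is a homotopy equivalence. Then so is $f$. The same holds for isomorphisms on homology with coefficients in a field.
\end{lemma}

\begin{proof}
One proves the statement over every lower set $I\subseteq P$, by induction on $|I|$. If $p$ is maximal in $I$, then $I$ is the union of the lower sets $I\setminus\{p\}$ and $P_{\le p}$, which meet in $P_{<p}$. The order complexes of the preimages decompose accordingly, and the gluing lemma or the Mayer--Vietoris sequence applies.
\end{proof}

If $N(v)\subseteq N(w)$ for some $w\neq v$, the deletion of $v$ is called a \emph{fold}. A graph is \emph{dismantlable} if folds reduce it to $\one$, and a set $A\subseteq V(G)$ is dismantlable if $G[A]$ is. We quote three results about this notion.

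\begin{prop}[Kozlov \cite{Koz}]\label{folds}
If $G$ is dismantlable, then $\Hom(T,G)$ is contractible for every graph $T$.
\end{prop}

\begin{prop}[Dochtermann {\cite[Lemma 3.6]{Doc}}]\label{sub}
If $G$ is reflexive and dismantlable, then so is $G'$.
\end{prop}

\begin{prop}[Chepoi and Osajda {\cite[Theorems A and B]{CO}}]\label{CO}
A connected reflexive graph with no induced $4$-cycle is dismantlable if it has the following property. Whenever $v\ne w$ are both at distance $j\ge2$ from a vertex $u$, and either
\begin{enumerate}
\item[(i)] $v\sim w$, or
\item[(ii)] $v\not\sim w$ and they have a common neighbor at distance $j+1$ from $u$,
\end{enumerate}
the vertices $v$ and $w$ have a common neighbor at distance $j-1$ from $u$.
\end{prop}

Proposition \ref{CO} is needed only for the cases $g\ge5$ of Theorem \ref{main}. Finally, we recall that closures give rise to folds.

\begin{lemma}\label{closure}
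If $\rho$ is a closure of a poset $Q$ onto $R$, then the reflexive comparability graph of $Q$ folds onto that of $R$.
\end{lemma}

\begin{proof}
By symmetry assume $\rho\le\id$, and let $v$ be minimal in $Q\setminus R$. If $u<v$ then $u=\rho(u)\le\rho(v)$, and if $u\ge v$ then $u\ge\rho(v)$. Hence $N(v)\subseteq N(\rho(v))$. Delete $v$ and repeat.
\end{proof}

\section{Proof of the main theorem}

We begin with the examples showing that the bounds are sharp. Let $X$ be the boundary of a $g$-gon, which is $g$-large. Then $G_{k,X}$ is the reflexive cycle on $\mathbb{Z}/L$, where $L=g\cdot2^k\ge6$. Let $T$ be the loopless cycle on $\mathbb{Z}/L$, which has diameter $g\cdot2^{k-1}$. The only common neighbor of $i-1$ and $i+1$ in $G_{k,X}$ is $i$, so the function $i\mapsto\{i\}$ is an isolated point of $\Hom(T,G_{k,X})$. This poset also contains the constant functions. It is therefore disconnected, while $X$ is connected.

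The rest of Theorem \ref{main} follows from the next statement.

\begin{thm}\label{restated}
Let $g\ge3$ and $k\ge1$, and put $d_k=g\cdot2^{k-1}-1$. If $X$ is $g$-large, then $G_{k,X}$ is a $d_k$-model of $X$.
\end{thm}

\begin{proof}
We show that $G_{k,X}$ has a $d_k$-atlas, in the sense of Definition \ref{atlas} below. For $k=1$ this is Lemma \ref{base3} when $g=3$, and Lemma \ref{base4} when $g\ge4$. Since $d_{k+1}=2d_k+1$, Lemma \ref{double} gives the step from $k$ to $k+1$. The result now follows from Lemma \ref{criterion}, because $\Delta(G_{k,X})=\bd^k(X)$.
\end{proof}

It remains to give the definition and to prove the four lemmas.

\begin{defn}\label{atlas}
An \emph{atlas} for a reflexive graph $G$ is a poset $P$ together with dismantlable sets $D_p\subseteq V(G)$, for $p\in P$, such that $D_p\subseteq D_q$ whenever $p\le q$. A nonempty set $A\subseteq V(G)$ is \emph{centered} if the poset
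\[
P_A=\{p\in P: A\subseteq D_p\}
\]
is contractible. A \emph{$d$-atlas} is an atlas in which all nonempty sets of diameter at most $d$ are centered.
\end{defn}

\begin{lemma}\label{criterion}
Suppose $G$ has a $d$-atlas indexed by $P$, where $d\ge2$. Then $\Delta(G)\simeq P$, and $c_T$ is a homotopy equivalence for every test graph $T$ of diameter at most $d$.
\end{lemma}

\begin{proof}
For $\eta\in\Hom(T,G)$ the set $\im\eta$ has diameter at most $d$, as in \cite[Lemma 3.3]{Doc}. Indeed, let $v\in\eta(t)$ and $v'\in\eta(t')$. There is a walk from $t$ to $t'$ of positive length at most $\max\{2,\diam(T)\}$. Choosing an element of $\eta(s)$ for each interior vertex $s$ of this walk gives a walk from $v$ to $v'$ in $\im\eta$.

Now consider the subposet
\[
R_T=\{(\eta,p):\im\eta\subseteq D_p\}\subseteq\Hom(T,G)\times P
\]
and its two projections. The preimage of $P_{\le p}$ has the closure $(\eta,q)\mapsto(\eta,p)$ onto a copy of $\Hom(T,G[D_p])$, which is contractible by Proposition \ref{folds}. The preimage of $\Hom(T,G)_{\ge\eta}$ has the closure $(\zeta,p)\mapsto(\eta,p)$ onto a copy of $P_{\im\eta}$, which is contractible by assumption. So both projections are homotopy equivalences.

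This applies also to the test graph $\one$, and gives $\Delta(G)\simeq P$. The map $c_T\times\id:R_{\one}\to R_T$ commutes with the projections to $P$, so it is a homotopy equivalence. Projecting to the first factor shows that $c_T$ is one as well.
\end{proof}

We next look at distances in a subdivision. Let $A$ be a nonempty set of faces of a complex, ordered by inclusion. Since inclusion is transitive, a shortest path in the comparability graph of $A$ goes alternately up and down. If it starts at a minimal member of $A$, it therefore has the form
\begin{equation}\label{zigzag}
\sigma_0\subset\sigma_1\supset\sigma_2\subset\cdots\ \sigma_\ell .
\end{equation}
Here $\ell$ is even if $\sigma_\ell$ is minimal in $A$, and $\ell$ is odd or zero if $\sigma_\ell$ is maximal in $A$.

Let $M(A)$ be the union of the minimal members of $A$. A \emph{transversal} of $A$ is a subset of $M(A)$ that meets every member of $A$. The set $M(A)$ is itself a transversal, and a union of transversals is a transversal.

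\begin{lemma}\label{halve}
Let $G$ be reflexive, let $A\subseteq V(G')$ be nonempty of diameter at most $e$, where $e\ge2$, and let $W$ be a transversal of $A$.
\begin{enumerate}
\item[(a)] The diameter of $W$ is at most $\lfloor e/2\rfloor$.
\item[(b)] If $w\in W$ and $\tau$ is a maximal member of $A$, then some vertex of $\tau\cap W$ is within distance $\lfloor(e-1)/2\rfloor$ of $w$ in $G[W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in W$, choose a minimal member $\sigma_0$ containing $w$, and consider a shortest path \eqref{zigzag}, so that $\ell\le e$. Choose $w_i\in W\cap\sigma_{2i}$ with $w_0=w$. The vertices $w_i$ and $w_{i+1}$ lie in the clique $\sigma_{2i+1}$, so the $w_i$ form a walk in $G[W]$.

For (a), given $w'\in W$, take $\sigma_\ell$ to be a minimal member containing $w'$. If $\ell=0$ then $w\sim w'$. Otherwise $\ell$ is even and we may take $w_{\ell/2}=w'$. For (b), take $\sigma_\ell=\tau$. If $\ell=0$ then $w\in\tau$. Otherwise $\ell$ is odd and $w_{(\ell-1)/2}\in\tau$.
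\end{proof}

The following lemma is the heart of the argument.

\begin{lemma}\label{double}
Let $(D_p)_{p\in P}$ be an atlas for $G$. Then the sets
\[
D'_p=\{\sigma\in V(G'):\sigma\cap D_p\neq\emptyset\}
\]
form an atlas for $G'$. A nonempty set $A\subseteq V(G')$ is centered in this atlas whenever all of its transversals are centered in the original one. In particular, a $d$-atlas for $G$, with $d\ge1$, gives a $(2d+1)$-atlas for $G'$.
\end{lemma}

\begin{proof}
The map $\sigma\mapsto\sigma\cap D_p$ is a closure of $D'_p$ onto the poset of cliques of $G[D_p]$. By Lemma \ref{closure} the graph $G'[D'_p]$ folds onto $(G[D_p])'$, and this is dismantlable by Proposition \ref{sub}. Hence we have an atlas.

If $A\subseteq D'_p$, then $D_p\cap M(A)$ meets every minimal member of $A$, and so is a transversal. Conversely, if $D_p$ contains a transversal then $A\subseteq D'_p$. Thus
\[
\{p:A\subseteq D'_p\}=\bigcup_W P_W,
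\]
where $W$ runs over the transversals of $A$. Each $P_W$ is an upper set of $P$, so the same equation holds for order complexes. Moreover
\[
P_{W_1}\cap\dots\cap P_{W_s}=P_{W_1\cup\dots\cup W_s},
\]
and $W_1\cup\dots\cup W_s$ is again a transversal. If all transversals are centered, then all these intersections are contractible, and the nerve lemma shows that $A$ is centered. The last claim follows from Lemma \ref{halve}(a).
\end{proof}

We now treat the first subdivision, starting with an arbitrary complex.

\begin{lemma}\label{base3}
For every $X$, the graph $G_{1,X}$ has a $2$-atlas.
\end{lemma}

\begin{proof}
Let $P$ be the set of faces of $X$ under reverse inclusion, and put $D_\tau=\{\sigma\in X:\sigma\cup\tau\in X\}$. The map $\sigma\mapsto\sigma\cup\tau$ is a closure of $D_\tau$ onto the set of faces containing $\tau$, and all of these are adjacent to $\tau$. So $D_\tau$ is dismantlable by Lemma \ref{closure}, and we have an atlas.

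Suppose $A$ is nonempty of diameter at most $2$. By \eqref{zigzag}, every minimal member of $A$ is contained in every maximal member. Hence $\mu=M(A)$ is a face of $X$ contained in every maximal member. Now $\tau\in P_A$ if and only if $\tau\cup\sigma\in X$ for all maximal $\sigma\in A$. It follows that $\mu\in P_A$, and that $\tau\mapsto\tau\cup\mu$ maps $P_A$ to itself. The inclusions $\tau\subseteq\tau\cup\mu\supseteq\mu$ show that $P_A$ is contractible.
\end{proof}

\begin{lemma}\label{base4}
If $X$ is $g$-large, where $g\ge4$, then $G_{1,X}$ has a $(g-1)$-atlas.
\end{lemma}

\begin{proof}
Let $G$ be the looped 1-skeleton of $X$. Since $X$ is flag, $G_{1,X}=G'$. Take the atlas for $G$ that consists of all dismantlable sets, ordered by inclusion. Each dismantlable set $W$ is centered, because $P_W$ has a least element. By Lemma \ref{double}, it is enough to prove that if $A\subseteq V(G')$ is nonempty of diameter at most $g-1$, then every transversal $W$ of $A$ is dismantlable.

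By Lemma \ref{halve}(a) the diameter of $W$ is at most $h=\lfloor(g-1)/2\rfloor$. If $g=4$ then $W$ is a clique and we are done. For $g\ge5$ the graph $G[W]$ has no induced $4$-cycle, and we verify the property in Proposition \ref{CO}. All distances below are taken in $G[W]$.

Let $u,v,w,j$ be as in that proposition. Call a walk from $v$ to $w$ \emph{low} if it has at least one interior vertex, and all its interior vertices are within distance $j-1$ of $u$. There is a low walk of length $2j$ through $u$. Let $\Pi$ be a shortest low walk. It is a path, and it has no chord except possibly $vw$.

In case (ii), let $z$ be the given common neighbor. Then $j+1\le h$, and $z$ is not adjacent to any interior vertex of $\Pi$. So $\Pi$ and $z$ form an induced cycle of length at least $4$ and at most $2j+2\le g-1$. This is impossible, and case (ii) does not occur.

In case (i), $\Pi$ and the edge $vw$ form an induced cycle. If its length is less than $g$ then it is a triangle, whose third vertex is the common neighbor we want. The length is at most $2j+1$, so we need only consider the case $g=2h+1$ and $j=h$. Let $\tau$ be a maximal member of $A$ containing $u$. By Lemma \ref{halve}(b) there are $x,y\in\tau\cap W$ within distance $h-1$ of $v$ and $w$ respectively. The vertices $u,x,y$ lie in a clique. Hence shortest paths from $v$ to $x$ and from $y$ to $w$, joined by the edge or loop $xy$, form a low walk of length at most $2h-1$. Our cycle therefore has length at most $2h<g$, as required.
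\end{proof}

\section{Proof of the bounds on the number of vertices}

For the upper bound we replace barycentric subdivision by a cubical grid.

\begin{proof}[Proof of Theorem \ref{size}(a)]
Put $m=d+1$. The vertices of our graph $G$ are the functions $x:V(X)\to\{0,\dots,m\}$ whose maximum is $m$ and whose support is a face of $X$. We let $x\sim y$ if $|x(v)-y(v)|\le1$ for all $v$. There are $m^{|\sigma|}-(m-1)^{|\sigma|}$ vertices with support $\sigma$, which gives the stated count.

Let $P$ be the set of faces of $X$ under reverse inclusion, and put $D_\sigma=\{x:\sigma\subseteq\supp x\}$. By Lemma \ref{criterion} it suffices to show that this is a $d$-atlas.

To dismantle $D_\sigma$, let $D^j$ be the set of its vertices that are at least $j$ on $\sigma$, so that $D^1=D_\sigma$. Suppose $j<m$ and $x\in D^j\setminus D^{j+1}$. Raise to $j+1$ those coordinates of $x$ in $\sigma$ that equal $j$. The result lies in $D^{j+1}$ and is adjacent to every neighbor of $x$ in $D^j$. So $D^j$ folds onto $D^{j+1}$, and $D_\sigma$ folds onto $D^m$. Next let $C^j$ be the set of vertices of $D^m$ that are at most $j$ outside $\sigma$. Lowering the coordinates outside $\sigma$ that equal $j$ shows in the same way that $C^j$ folds onto $C^{j-1}$. Since $C^m=D^m$ and $C^0$ is a single vertex, $D_\sigma$ is dismantlable.

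Finally, let $A$ be nonempty of diameter at most $d$. Choose $x\in A$ and $v$ with $x(v)=m$. Every $y\in A$ has $y(v)\ge m-d=1$, so $\tau=\bigcap_{y\in A}\supp y$ is nonempty. The poset $P_A$ consists of the faces of $\tau$, and is contractible.
\end{proof}

Both lower bounds rest on the next proposition, which we prove at the end of the section. A graph has \emph{radius} at most $R$ if all its vertices are within distance $R$ of some one vertex.

\begin{prop}\label{width}
Let $n\ge1$ and $r\ge0$, and let $G$ be a nonempty reflexive graph with fewer than $\binom{r+n+1}{n}$ vertices. Let $\mathcal S$ be the family of nonempty induced subgraphs of $G$ with radius at most $3r+1$ and diameter at most $4r+1$.
\begin{enumerate}
\item[(a)] If $c_S$ is a homotopy equivalence for all $S\in\mathcal S$, then $\Delta(G)$ is dominated by a finite complex of dimension less than $n$.
\item[(b)] If $c_S$ is an isomorphism on $H_*(-;\F)$ for all $S\in\mathcal S$, then $H_n(\Delta(G);\F)=0$.
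\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{size}(c)]
Take $r=\lfloor(d-1)/4\rfloor$, so that $4r+1\le d$. By Proposition \ref{width}(a), a $d$-model of $X$ has at least $\binom{r+n+1}{n}\ge(r+2)^n/n!\ge(d/4)^n/n!$ vertices.
\end{proof}

For part (b) we have only one test graph and an arbitrary homotopy equivalence to work with. We choose the test graph so that any failure of the hypothesis of Proposition \ref{width}(b) produces more homology than $X$ has.

\begin{proof}[Proof of Theorem \ref{size}(b)]
Put $r=\lfloor(d-2)/6\rfloor$ and $\nu=\binom{r+n+1}{n}$, so that $\nu\ge2$ and $\nu\ge(d/6)^n/n!$. All homology is taken over $\F$. By a \emph{probe} we mean a reflexive graph with a base vertex that is within distance $3r+1$ of every vertex.

For a reflexive graph $H$ and a probe $S$, let $K_H(S)$ be the cokernel of
\[
(c_S)_*:H_*(\Hom(\one,H))\to H_*(\Hom(S,H)).
\]
Evaluation at the base vertex is a left inverse of $c_S$. Hence $(c_S)_*$ is an isomorphism exactly when $K_H(S)=0$. Call $H$ \emph{bad} if $K_H(S)\ne0$ for some probe $S$.

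Up to isomorphism there are finitely many bad graphs with fewer than $\nu$ vertices. For each of them choose such a probe $S_H$. Let $b=\dim H_*(X)$, take $b+1$ copies of each $S_H$, and identify all the base vertices. Call the result $T_0$; if there are no such bad graphs, let $T_0=\one$. Note that $T_0$ is itself a probe.

We define $T$ on the vertex set $V(T_0)\times\{1,\dots,\nu\}$, by joining two \emph{distinct} vertices $(t,i)$ and $(t',i')$ whenever $t\sim t'$. This is a loopless test graph of diameter at most $6r+2\le d$. Suppose, for a contradiction, that $G$ has fewer than $\nu$ vertices and that $\Hom(T,G)\simeq X$.

We first claim that $\Hom(T,G)\simeq\Hom(T_0,G)$. For $\eta\in\Hom(T,G)$, let $\bar\eta(t)$ be the set of vertices that lie in $\eta(t,i)$ for at least two values of $i$. It is nonempty by the pigeonhole principle. If $v\in\bar\eta(t)$ and $t\sim t'$, then $v$ is adjacent to all of $\eta(t',i')$ for every $i'$, since $v\in\eta(t,i)$ for some $i\ne i'$. Let $\pi:T\to T_0$ be the projection. It follows that $\bar\eta\in\Hom(T_0,G)$, and that the pointwise union $\eta\cup\bar\eta\pi$ lies in $\Hom(T,G)$. These constructions preserve order, and
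\[
\overline{\zeta\pi}=\zeta,\qquad \eta\le\eta\cup\bar\eta\pi\ge\bar\eta\pi.
\]
So $\eta\mapsto\bar\eta$ and $\zeta\mapsto\zeta\pi$ are homotopy inverses, which proves the claim.

Let $H$ be the subgraph of $G$ induced by the looped vertices. As $T_0$ is reflexive, $\Hom(T_0,H)=\Hom(T_0,G)\simeq X$. In particular $H$ is nonempty.

We next show that $H$ is not bad. A graph map $S\to S'$ of probes induces a linear map $K_H(S')\to K_H(S)$, which is zero if the graph map is constant. Let $S_1,S_2,\dots$ be the probes that were glued to form $T_0$. Each $S_a$ includes into $T_0$, and $T_0$ retracts onto $S_a$ by sending the other probes to the base vertex. The composite $S_{a'}\to T_0\to S_a$ is the identity if $a=a'$, and is constant otherwise. So the composite
\[
\bigoplus_a K_H(S_a)\to K_H(T_0)\to\bigoplus_a K_H(S_a)
\]
is the identity, and $\sum_a\dim K_H(S_a)\le\dim K_H(T_0)\le b$. If $H$ were bad, the copies of $S_H$ would contribute at least $b+1$ to this sum.

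Thus $(c_S)_*$ is an isomorphism for every probe $S$. Taking $S=T_0$ gives $H_n(\Delta(H))\cong H_n(X)\neq0$. But Proposition \ref{width}(b) gives $H_n(\Delta(H))=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
Both $N_X$ and $N^*_X$ depend only on the homotopy type of $X$. A finite CW complex is homotopy equivalent to a finite simplicial complex of the same dimension \cite[Theorem 2C.5]{Hat}. So Theorem \ref{size}(a) gives the upper bounds, and we may assume $n\ge1$.

If $X$ is a closed manifold then $H_n(X;\F_2)\ne0$. Suppose $X$ is simply connected and $H_n(X;\F)=0$ for all fields. Then the integral homology vanishes from degree $n$ on, and is free in degree $n-1$. By \cite[Proposition 4C.1]{Hat}, $X$ is homotopy equivalent to a finite complex of dimension less than $n$, which is false. In both cases Theorem \ref{size}(b) therefore applies.

For the second claim, suppose $X$ is dominated by a finite complex of dimension less than $n$. By Wall's theorem \cite{Wall}, a finite complex dominated by one of dimension $m$ is homotopy equivalent to a finite complex of dimension at most $\max\{3,m\}$. So $n\le3$. If $n=2$, the components of $X$ are aspherical with finitely generated free fundamental groups, and $X$ is homotopy equivalent to a finite graph. If $n=1$, the components are contractible. Both contradict the choice of $n$, so $n=3$. Outside the excluded case, Theorem \ref{size}(c) therefore applies.
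\end{proof}

We turn to Proposition \ref{width}. Write $B(x,i)$ for the set of vertices of $G$ within distance $i$ of $x$. Call $A\subseteq V(G)$ \emph{$r$-sparse} if every component of $G[A]$ lies in some ball $B(x,r)$. The next lemma is the minimal separator argument of \cite[Section 2]{ABHK}, which is stated there in terms of covering spaces. We include the proof in the form we need.

\begin{lemma}\label{partition}
If $G$ has fewer than $\binom{r+n+1}{n}$ vertices, then $V(G)$ is a disjoint union of $n$ (possibly empty) $r$-sparse sets.
\end{lemma}

\begin{proof}
We prove by induction on $n\ge0$ that if there is no such partition, then some vertex $x$ has $|B(x,i)|\ge\binom{i+n}{n}$ for all $0\le i\le r+1$. For $n=0$ the hypothesis says that $G$ is nonempty, and the claim is clear.

Let $n\ge1$, and choose a set $Z$ of least size whose complement is $r$-sparse. A set that is $r$-sparse in $G[Z]$ is also $r$-sparse in $G$, so $G[Z]$ has no partition into $n-1$ such sets. By induction there is $x\in Z$ with
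\[
|Z\cap B(x,i)|\ge\binom{i+n-1}{n-1}\qquad(0\le i\le r+1).
\]
Let $\Sigma_i$ be the set of vertices at distance exactly $i$ from $x$. For $1\le i\le r+1$, the complement of $(Z\setminus B(x,i))\cup\Sigma_i$ is $r$-sparse. Indeed, one of its components is $B(x,i-1)$, and the others lie in the complement of $Z$. The minimality of $Z$ gives $|\Sigma_i|\ge|Z\cap B(x,i)|$, and this also holds for $i=0$. Hence
\[
|B(x,i)|=\sum_{j=0}^i|\Sigma_j|\ge\sum_{j=0}^i\binom{j+n-1}{n-1}=\binom{i+n}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{width}]
Take a partition as in Lemma \ref{partition}, and call the components of its $n$ parts \emph{clusters}. Let $Q=\Hom(\one,G)$ be the poset of cliques. For $\sigma\in Q$, let $p(\sigma)$ be the set of clusters that meet $\sigma$. These sets form a simplicial complex $Y$, which we identify with its face poset. A clique meets at most one cluster from each part, so $\dim Y<n$. We will show that the identity of $Q$ factors through $p:Q\to Y$, up to homotopy in case (a) and on homology in case (b).

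For each cluster $C$ fix a ball $B_C\supseteq C$ of radius $r$. For $y\in Y$ put
\[
S_y=G\Big[\bigcup_{C\in y}B_C\Big].
\]
Any two clusters in $y$ are joined by an edge, so the centers of their balls are within distance $2r+1$ in $S_y$. Hence $S_y\in\mathcal S$. Also $S_{y'}\subseteq S_y$ when $y'\subseteq y$, and $\sigma\subseteq V(S_{p(\sigma)})$.

Define
\begin{align*}
E&=\{(\sigma,\eta):\sigma\in Q,\ \eta\in\Hom(S_{p(\sigma)},G)\},\\
E'&=\{(y,\eta):y\in Y,\ \eta\in\Hom(S_y,G)\}.
\end{align*}
In both sets we put $(a,\eta)\le(a',\eta')$ if $a\supseteq a'$ and the restriction of $\eta$ is at most $\eta'$. Let $q:E\to E'$ send $(\sigma,\eta)$ to $(p(\sigma),\eta)$. The constant functions give poset maps
\[
i:Q^{\op}\times Q\to E,\qquad i':Y^{\op}\times Q\to E'.
\]
The inclusions $S_y\to G$, viewed as elements of $\Hom(S_y,G)$, give poset maps
\[
j:Q^{\op}\to E,\qquad j':Y^{\op}\to E'.
\]
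These satisfy $qi=i'(p\times\id)$ and $qj=j'p$. We write $\pr$ and $\pr'$ for the projections of the two products to their second factor $Q$.

Assume we are in case (a). The part of $E'$ lying over $(Y^{\op})_{\le y}$ has a closure onto $\{y\}\times\Hom(S_y,G)$, given by restriction to $S_y$. The corresponding part of $Y^{\op}\times Q$ has a closure onto $\{y\}\times Q$, and there $i'$ is the map $c_{S_y}$. By Lemma \ref{gluing}, $i'$ is a homotopy equivalence. The same argument applies to $i$.

Next we construct an evaluation map. To a chain $(\sigma_0,\eta_0)<\dots<(\sigma_\ell,\eta_\ell)$ in $E$ we assign the set
\[
\bigcup_{v\in\sigma_\ell}\eta_0(v).
\]
This is defined because $\sigma_\ell\subseteq\sigma_0$, and it is a clique because $\sigma_\ell$ is a clique of looped vertices. Enlarging the chain can only shrink this set. We thus have an order reversing map from the poset of chains of $E$ to $Q$. Identifying a complex with its barycentric subdivision, we obtain a continuous map $\ev:E\to Q$.

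For any poset, the maps that send a chain to its least element or to its greatest element are homotopic to the identity under this identification. The composite $\ev\circ i$ sends a chain to the second coordinate of its least element. The composite $\ev\circ j$ sends a chain of $Q^{\op}$ to its greatest element. Hence
\[
\ev\circ i\simeq\pr,\qquad \ev\circ j\simeq\id,
\]
where we use that $Q$ and $Q^{\op}$ have the same order complex.

Choose $\varphi:E'\to Q$ with $\varphi i'\simeq\pr'$. Then
\[
\varphi qi=\varphi i'(p\times\id)\simeq\pr\simeq\ev\circ i.
\]
Since $i$ is a homotopy equivalence, $\varphi q\simeq\ev$. Therefore
\[
\id\simeq\ev\circ j\simeq\varphi qj=\varphi j'p,
\]
and $\Delta(G)$ is dominated by $Y$.

In case (b), Lemma \ref{gluing} shows that $i_*$ and $i'_*$ are isomorphisms on homology. The same computation, with the linear map $\pr'_*(i'_*)^{-1}$ in place of $\varphi$, factors the identity of $H_n(Q;\F)$ through $H_n(Y;\F)=0$.
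\end{proof}

\section{Further questions}

Corollary \ref{exponent} leaves the order of $N^*_X$ undetermined for one class of complexes.

\begin{question}
Suppose $X$ is dominated by a finite $2$-complex but is not homotopy equivalent to one. Is $N_X^*(d)=\Theta(d^3)$?
\end{question}

Our lower bound for $N_X$ counts Betti numbers, and so says nothing about acyclic complexes, for instance.

\begin{question}
Do $N_X(d)$ and $N_X^*(d)$ have the same order of growth for every $X$?
\end{question}

Finally, the test graph in Theorem \ref{size}(b) is not explicit, and we do not know whether familiar graphs are as demanding.

\begin{question}
If $C_m$ is the reflexive cycle of length $m$ and $\Hom(C_m,G)\simeq S^n$, must $G$ have $\Omega(m^n)$ vertices?
\end{question}

\end{document}
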